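\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gbar}{\overline{\mathfrak{g}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Generators of the pro-$p$ Iwahori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
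\maketitle

\begin{abstract}
We give a short proof of the theorem of Cornut and Ray on minimal
topological generators of the pro-$p$ Iwahori subgroup, for every odd
prime $p$ and every split reductive group over $\Zp$. It uses no
induction and no reduction to simply connected groups. The extra
generator in type $G_2$ at $p=3$ is explained by a dimension count.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $\bG$ is a split reductive
$\Zp$-group, given with a split maximal torus $\bT$ and a Borel subgroup
$\mathbf{B}=\bU\rtimes\bT$. Its pro-$p$ Iwahori subgroup is
\[
I(1)=\red^{-1}\bigl(\bU(\Fp)\bigr),\qquad
\text{where }\red:\bG(\Zp)\rightarrow\bG(\Fp)\text{ is reduction modulo }p.
\]
Cornut and Ray \cite{CR} found a minimal set of topological generators
of this group. The purpose of this note is to simplify the proof.

To state the result, write $R\supset R_+\supset\Delta$ for the roots, the
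positive roots and the simple roots, $x_\alpha:\bG_a\rightarrow\bG$ for
the root homomorphisms, and $M^\vee=X_\ast(\bT)\supset R^\vee$ for the
cocharacters and the coroots. Let $(R_c)_{c\in\mathcal{C}}$ be the
irreducible components of $R$, with highest roots $\alpha_{c,max}$. Those
of type $G_2$ are indexed by $\mathcal{D}\subset\mathcal{C}$, and adding
the two simple roots of such a component $R_d$ gives a root $\delta_d$.
Finally, let $\mathcal{S}\subset M^\vee$ lift a basis of the vector space
$(M^\vee/\Z R^\vee)\otimes\Fp$. We prove (see theorem~\ref{thm:main}):

\begin{thm*}[{\cite[Theorem 2.4.1]{CR}}]
The group $I(1)$ is topologically generated by
\begin{enumerate}
\item[(1)] $s(1+p)$ for $s\in\mathcal{S}$,
\item[(2)] $x_\alpha(1)$ for $\alpha\in\Delta$,
\item[(3)] $x_{-\alpha_{c,max}}(p)$ for $c\in\mathcal{C}$,
\item[(4)] $x_{\delta_d}(1)$ for $d\in\mathcal{D}$, only when $p=3$,
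\end{enumerate}
and no element of this list can be omitted.
\end{thm*}

The case of $\mathbf{SL}_n$ goes back to Greenberg
\cite[Proposition 5.3]{Gr}; for $\mathbf{SL}_2$ see also Ollivier and
Schneider \cite{OS}. The proof in \cite{CR} first treats simple, simply
connected groups, by two inductions on the height of roots and a separate
study of the unipotent group of $G_2$. It then reaches general groups
through the simply connected cover of the derived group.

The argument closest to ours is that of Kozio\l{} \cite[Lemma 5.1]{Ko}.
For $p\geq5$ and any $p$-adic field, he computes the abelianization of
$I(1)$ directly in $\bG$, by two descending inductions. Loisel \cite{Lo},
extending a result of Capdeboscq and R\'emy \cite{CaR}, finds the
Frattini subgroup for quasi-split simply connected groups, leaving out
$G_2$ at $p=3$. When $p-1$ exceeds the Coxeter number, the whole graded
Lie algebra of $I(1)$ is described in \cite{A+} and \cite{DL}.

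Like Kozio\l{} and Loisel, we work in an abelian quotient, here the
Frattini quotient $\tilde I(1)$, and we handle the coroots by the usual
identity in $\mathbf{SL}_2$. The simplification lies in three other steps.

\begin{itemize}
\item In $\tilde I(1)$, Chevalley's commutator formula says that a
polynomial in two variables $u,v$ vanishes on $\Fp^2$. We read off its
coefficient of $uv$. This one relation treats positive and negative roots
together and replaces all the inductions. Only two of Chevalley's
constants matter, up to sign, and $G_2$ needs attention only at $p=3$.
\item A single homomorphism, given by reduction modulo $p^2$, shows that
all the generators $(1)$ and $(3)$ are needed, whatever the root datum.
\item The generators $(4)$ are needed because a vector of $\F_3^4$ has at
most three conjugates under a group of order $3$. No structure constant
is involved.
\end{itemize}

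Varying the parameters of a commutator to isolate one of its factors is a
classical device, used for instance in \cite[2.8 and 2.10]{CR}; the first
step is a systematic form of it. The second is in the spirit of the
semidirect product decomposition of the graded Lie algebra in \cite{DL}.
The exceptional behaviour of the finite group $\bU(\F_3)$ in type $G_2$
is also classical, see Howlett \cite{Ho}. No result of the works cited so
far is used below.

Section $2$ contains the proof. It ends with the decomposition of
$\tilde I(1)$ into characters (corollary~\ref{cor:module}), which is the
form in which the theorem is applied to Galois representations in
\cite[Section 3]{CR}.

\section{Topological Generators and their Minimality}

Sections \ref{sub:standard} and \ref{sub:frattini} recall the standard
facts that we use and restate the theorem in the Frattini quotient.
Generation is proved in sections \ref{sub:torus}--\ref{sub:G2}, the last
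of which concerns $G_2$ at $p=3$. Minimality is proved in sections
\ref{sub:modp2} and \ref{sub:modp}. Section \ref{sub:module} gives the
action of the torus.

\subsection{~}\label{sub:standard}

The maps $x_\alpha(t)=\exp(tX_\alpha)$ come from a Chevalley system
$(X_\alpha)_{\alpha\in R}$ in $\g=\mathrm{Lie}(\bG)$. Changing the sign of
an $X_\alpha$ at worst inverts one of our generators. We may therefore
assume that for each $\alpha\in R_+$, a morphism
$f_\alpha:\mathbf{SL}_2\rightarrow\bG$ sends
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}\mapsto x_\alpha(t),\qquad
\begin{pmatrix}1&0\\t&1\end{pmatrix}\mapsto x_{-\alpha}(t),\qquad
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}\mapsto\alpha^\vee(z),
\]
see \cite[XX 5.8]{SGA3}. We need three further facts.

\emph{The big cell} \cite[XXII 4.1.2 and 5.9.5]{SGA3}. As schemes, $\bU$
and its opposite $\bU^-$ are the products of their root groups, and
multiplication $\bU^-\times\bT\times\bU\rightarrow\bG$ is an open
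immersion.

\emph{Chevalley's commutator formula} \cite[XXIII 6.4]{SGA3},
\cite[Theorem 5.2.2]{Ca}. For linearly independent roots $\alpha,\beta$,
there are integers $C_{ij}$ such that
\begin{equation}\label{eq:chevalley}
[x_\alpha(u),x_\beta(v)]=
\prod_{\substack{i,j\geq1\\ i\alpha+j\beta\in R}}
x_{i\alpha+j\beta}(C_{ij}u^iv^j),
\end{equation}
with the factors in a fixed order. If $\alpha+\beta\in R$, then
$C_{11}=\pm r$, where $r$ is the least positive integer with
$\beta-r\alpha\notin R$. If $3\alpha+\beta\in R$, then $C_{31}=\pm1$.

\emph{Pairs of roots} \cite[VI.1.3 and VI.4]{Bo}. Fix a scalar product
invariant under the Weyl group. Two distinct roots with positive scalar
product differ by a root. In \eqref{eq:chevalley} we always have
$i,j\leq3$ and $r\leq 3$. The chain $R\cap(\beta+\Z\alpha)$ has no gaps
and at most four elements, and it has four only inside a component of
type $G_2$.

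\subsection{~}\label{sub:frattini}

Let $\tilde I(1)$ be the quotient of the pro-$p$ group $I(1)$ by the
closed subgroup generated by commutators and $p$-th powers. We write it
additively, as an $\Fp$-vector space. For $\gamma\in R$ and $t\in\Zp$, put
\[
y_\gamma(t)=\begin{cases}x_\gamma(t)&\text{if }\gamma\text{ is positive},\\
x_\gamma(pt)&\text{if }\gamma\text{ is negative},\end{cases}
\]
and let $e_\gamma\in\tilde I(1)$ be the class of $y_\gamma(1)$. The class
of $y_\gamma(t)$ is then $te_\gamma$. Let
$\tau:M^\vee\rightarrow\tilde I(1)$ be the homomorphism sending $\lambda$
to the class of $\lambda(1+p)$.

An element of $I(1)$ lies in the big cell modulo $p$, hence lies in the
big cell, as $\Zp$ is local. Its components in $\bU^-$ and $\bT$ are
trivial modulo $p$. It is therefore a product of elements $y_\gamma(t)$
and of an element of $M^\vee\otimes(1+p\Zp)$. Since $p$ is odd, $1+p$
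topologically generates $1+p\Zp$. Thus
\begin{equation}\label{eq:span}
\tilde I(1)=\tau(M^\vee)+\sum_{\gamma\in R}\Fp\,e_\gamma .
\end{equation}
In particular $\tilde I(1)$ is finite. A subset topologically generates
$I(1)$ if and only if its image spans $\tilde I(1)$
\cite[Propositions 1.9 and 1.13]{DDMS}. So the theorem of the introduction
is equivalent to the following one, in which $L$ denotes the set
$\{-\alpha_{c,max}:c\in\mathcal{C}\}$ of lowest roots.

\begin{thm}\label{thm:main}
The vectors $\tau(s)$ for $s\in\mathcal{S}$ and $e_\gamma$ for
$\gamma\in\Delta\cup L$, together with $e_{\delta_d}$ for
$d\in\mathcal{D}$ when $p=3$, form a basis of $\tilde I(1)$.
\end{thm}

\subsection{~}\label{sub:torus}

We begin with the first term of \eqref{eq:span}.

\begin{lem}\label{lem:torus}
The vectors $\tau(s)$, $s\in\mathcal{S}$, span $\tau(M^\vee)$.
\end{lem}

\begin{proof}
Let $\alpha\in R_+$ and $z=1+p$. Then
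\[
x_\alpha(1)\,x_{-\alpha}(p)
=f_\alpha\begin{pmatrix}z&1\\p&1\end{pmatrix}
=x_{-\alpha}(pz^{-1})\,\alpha^\vee(z)\,x_\alpha(z^{-1}).
\]
As $z\equiv1\bmod p$, this gives
$e_\alpha+e_{-\alpha}=e_{-\alpha}+\tau(\alpha^\vee)+e_\alpha$. Hence
$\tau$ kills the coroots and factors through
$(M^\vee/\Z R^\vee)\otimes\Fp$.
\end{proof}

\subsection{~}\label{sub:roots}

A \emph{splitting} of a root $\gamma$ is an expression
$\gamma=\alpha+\beta$ in which $\alpha$ is a positive root and $\beta$ is
a root of the same sign as $\gamma$. Since $R$ is reduced, $\alpha$ and
$\beta$ are then linearly independent.

\begin{lem}\label{lem:split}
Every root $\gamma\notin\Delta\cup L$ has a splitting.
\end{lem}

\begin{proof}
If $(\gamma,\alpha)>0$ for some $\alpha\in\Delta$, then
$\beta=\gamma-\alpha$ is a root. The heights of $\beta$ and $\gamma$ are
consecutive nonzero integers, so they have the same sign.

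Otherwise $(\gamma,\mu)\leq0$ for all $\mu\in\mathbb{N}\Delta$, which
forces $\gamma$ to be negative. Let $\beta$ be the lowest root of its
component, so that $\alpha=\gamma-\beta$ is a nonzero element of
$\mathbb{N}\Delta$. Then
$(\gamma,\beta)=(\gamma,\gamma)-(\gamma,\alpha)>0$, and $\alpha$ is a root.
\end{proof}

\begin{prop}\label{prop:vanish}
If $\gamma=\alpha+\beta$ is a splitting, then $e_\gamma=0$, except perhaps
when $p=3$ and one of $\beta-2\alpha$, $3\alpha+\beta$, $\alpha+3\beta$ is
a root.
\end{prop}

\begin{proof}
Formula \eqref{eq:chevalley} can be written
\[
[y_\alpha(u),y_\beta(v)]=\prod y_{i\alpha+j\beta}(C'_{ij}u^iv^j)
\]
with integers $C'_{ij}$. Namely $C'_{ij}=C_{ij}$ if $\beta$ is positive.
If $\beta$ is negative, $C'_{ij}$ is $p^jC_{ij}$ or $p^{j-1}C_{ij}$
according as $i\alpha+j\beta$ is positive or negative. In both cases
$C'_{i1}=C_{i1}$ whenever $i\alpha+\beta$ has the sign of $\beta$; in
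particular $C'_{11}=\pm r$. Commutators die in $\tilde I(1)$, so
\[
\sum C'_{ij}\,u^iv^j\,e_{i\alpha+j\beta}=0\qquad\text{for all }u,v\in\Fp .
\]
Now a polynomial of degree less than $p$ in each variable which vanishes
on $\Fp^2$ is zero. If $p\geq5$, the coefficient of $uv$ gives
$re_\gamma=0$, hence $e_\gamma=0$. If $p=3$, we first replace $u^3$ by $u$
and $v^3$ by $v$, and the coefficient of $uv$ gives
\begin{equation}\label{eq:three}
\pm r\,e_{\gamma}+C'_{31}\,e_{3\alpha+\beta}+C'_{13}\,e_{\alpha+3\beta}=0,
\end{equation}
where a term is absent if its index is not a root. Outside the stated
exceptions, only the first term is present and $r\leq2$.
\end{proof}

Each of the three exceptions puts $\gamma$ in a chain of four roots. So
lemma~\ref{lem:split} and proposition~\ref{prop:vanish} yield:

\begin{cor}\label{cor:vanish}
We have $e_\gamma=0$ for every root $\gamma\notin\Delta\cup L$, unless
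$p=3$ and $\gamma$ lies in a component of type $G_2$.
\end{cor}

\subsection{~}\label{sub:G2}

Assume that $p=3$ and $d\in\mathcal{D}$. Call $a$ and $b$ the short and
the long simple root of $R_d$. Its positive roots are $a$,
$\delta_d=a+b$, $2a+b$, which are short, and $b$, $3a+b$,
$\alpha_{d,max}=3a+2b$, which are long.

\begin{lem}\label{lem:G2}
For every $\gamma\in R_d$, the vector $e_\gamma$ lies in the span of
$e_a$, $e_b$, $e_{a+b}$ and $e_{-3a-2b}$.
\end{lem}

\begin{proof}
Eight roots have to be considered. Six of them have a splitting
$\gamma=\alpha+\beta$ in which all three roots have the same length:
\begin{align*}
2a+b&=a+(a+b), & 3a+2b&=b+(3a+b),\\
-a-b&=a+(-2a-b), & -3a-b&=b+(-3a-2b),\\
-a&=(a+b)+(-2a-b), & -b&=(3a+b)+(-3a-2b).
\end{align*}
Here $\alpha$ and $\beta$ make an angle $2\pi/3$. The vectors
$\beta-2\alpha$, $3\alpha+\beta$, $\alpha+3\beta$ are thus $\sqrt7$ times
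as long as $\alpha$, so they are not roots, and $e_\gamma=0$ by
proposition~\ref{prop:vanish}.

For the last two, use \eqref{eq:three} with $\alpha=a$ and with $\beta=b$
or $\beta=-3a-b$. Each time $r=1$, $\alpha+3\beta\notin R$, and
$3\alpha+\beta$ is a root of the sign of $\beta$, so that $C'_{31}=\pm1$.
We get $e_{3a+b}=\pm e_{a+b}$ and $e_{-2a-b}=\pm e_{-b}=0$.
\end{proof}

By \eqref{eq:span}, lemma~\ref{lem:torus}, corollary~\ref{cor:vanish} and
lemma~\ref{lem:G2}, the vectors of theorem~\ref{thm:main} span
$\tilde I(1)$ for every odd $p$. It remains to show that none of the
generators $(1)$--$(4)$ can be omitted.

\subsection{~}\label{sub:modp2}

For $(1)$ and $(3)$ we work modulo $p^2$. Put $G(1)=\ker(\red)$ and
\[
\gbar=\g\otimes\Fp=(M^\vee\otimes\Fp)\oplus\bigoplus_{\gamma\in R}\Fp X_\gamma .
\]
Since $\bG$ is smooth, the kernel of $\bG(\Z/p^2\Z)\rightarrow\bG(\Fp)$ is
$\gbar$. This gives a continuous homomorphism
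$\ell:G(1)\rightarrow\gbar$, which in terms of matrices is
$1+pY\mapsto Y\bmod p$. It takes conjugation by $\bG(\Zp)$ to the adjoint
action, $\lambda(1+p)$ to $\lambda\otimes1$, and $x_\gamma(pt)$ to
$tX_\gamma$.

Let $\mathfrak{w}\subset\gbar$ be spanned by the $\gamma^\vee\otimes1$ for
$\gamma\in R$ and the $X_\gamma$ for $\gamma\in R\setminus L$. Then
\[
\gbar/\mathfrak{w}=\bigl((M^\vee/\Z R^\vee)\otimes\Fp\bigr)\oplus
\bigoplus_{\gamma\in L}\Fp X_\gamma .
\]

\begin{lem}\label{lem:psi}
There is a continuous homomorphism
$\psi:I(1)\rightarrow\gbar/\mathfrak{w}$ such that
$\psi(ku)=\ell(k)\bmod\mathfrak{w}$ for all $k\in G(1)$ and $u\in\bU(\Zp)$.
\end{lem}

\begin{proof}
Let $\alpha\in R_+$ and $t\in\Zp$. The operator $\Ad(x_\alpha(t))-1$ sends
a vector of weight $\mu\in R\cup\{0\}$ to a sum of vectors of weights
$\mu+i\alpha$ with $i\geq1$. None of these weights is a lowest root. The
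weight $0$ arises only from $X_{-\alpha}$, and the corresponding component
is $\alpha^\vee\otimes t$, as one sees in $\mathbf{SL}_2$. So this
operator maps $\gbar$ into $\mathfrak{w}$. Hence $\bU(\Zp)$ preserves
$\mathfrak{w}$ and acts trivially on $\gbar/\mathfrak{w}$.

We have $I(1)=G(1)\bU(\Zp)$. The intersection of the two factors is
generated by the $x_\alpha(p\Zp)$ with $\alpha\in R_+$, and $\ell$ maps
these into $\mathfrak{w}$. Thus $\psi$ is well defined. It is a
homomorphism because $ku\cdot k'u'=k(uk'u^{-1})\cdot uu'$ and
$\ell(uk'u^{-1})\equiv\ell(k')\bmod\mathfrak{w}$. Its kernel contains the
open subgroup $\ker\ell$.
\end{proof}

The map $\psi$ kills the generators $(2)$ and $(4)$, and sends $(1)$ and
$(3)$ to a basis of $\gbar/\mathfrak{w}$. So no element of $(1)$ or $(3)$
can be omitted.

\subsection{~}\label{sub:modp}

For $(2)$ and $(4)$ we use the surjection
$\red:I(1)\rightarrow\bU(\Fp)$, which kills $(1)$ and $(3)$. A simple root
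never occurs on the right of \eqref{eq:chevalley} when both roots on the
left are positive. So for $\alpha\in\Delta$, the $\alpha$-coordinate is a
homomorphism $\bU(\Fp)\rightarrow\Fp$. It is nonzero on $x_\alpha(1)$ and
zero on every other generator. Hence no element of $(2)$ can be omitted.

Finally let $p=3$ and $d\in\mathcal{D}$, with $a,b$ as in
section~\ref{sub:G2}. By \eqref{eq:chevalley}, the root groups of $3a+2b$
and of the positive roots outside $R_d$ make up a normal subgroup of
$\bU(\F_3)$, and the quotient is
\[
P=A\rtimes\langle\sigma\rangle,\qquad A\simeq\F_3^4,\qquad\sigma^3=1.
\]
Here $\sigma$ is the image of $x_a(1)$, and $A$ is the product of the root
groups of $b$, $a+b$, $2a+b$ and $3a+b$. These four groups commute in $P$,
since $3a+2b$ is the only root in which $b$ has coefficient at least $2$.

If we omit $x_{\delta_d}(1)$, the only generators with nontrivial image in
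$P$ are $x_a(1)$ and $x_b(1)$, with images $\sigma$ and $w\in A$. The
three conjugates $w$, $\sigma w\sigma^{-1}$, $\sigma^2w\sigma^{-2}$ span a
$\sigma$-stable subspace $A'\subset A$ of dimension at most $3$. So
$\sigma$ and $w$ lie in the proper subgroup
$A'\rtimes\langle\sigma\rangle$ of $P$. Hence no element of $(4)$ can be
omitted, and theorem~\ref{thm:main} is proved.\qed

\subsection{~}\label{sub:module}

Let $\bT^{ad}$ be the quotient of $\bT$ by the centre of $\bG$. The
torsion subgroup $T^{ad}_{tors}$ of $\bT^{ad}(\Zp)$ acts on $I(1)$ by
conjugation. An element $t$ fixes $\lambda(1+p)$ and takes $y_\gamma(1)$
to $y_\gamma(\gamma(t))$. The basis of theorem~\ref{thm:main} therefore
consists of eigenvectors. Writing $\Fp(\gamma)$ for the line on which $t$
acts by $\gamma(t)\bmod p$, we recover \cite[Corollary 2.15.1]{CR}:

\begin{cor}\label{cor:module}
As a representation of $T^{ad}_{tors}$,
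\[
\tilde I(1)\simeq\Fp^{\sharp\mathcal{S}}\oplus
\bigoplus_{\gamma\in\Delta\cup L}\Fp(\gamma)\oplus
\bigoplus_{d\in\mathcal{D}}\Fp(\delta_d),
\]
where the first summand is trivial and the last is present only for $p=3$.
\end{cor}

\end{document}
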